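\documentclass{article}
\usepackage{amssymb,amsthm,mathtools,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rp}{\mathrm{p}}
\newcommand{\rmq}{\mathrm{q}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On which scales the rigid geodesic is Brownian in the directed landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}
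\maketitle

\begin{abstract}
We condition a geodesic of the directed landscape to have a large length $L$ and observe it at finitely many times. For every choice of the times we find, up to absolute constants, the total variation distance between the observations and their Gaussian counterparts. At $n$ equally spaced times, the location and the length are asymptotically two independent Brownian bridges if and only if $n=o(L^{3/4})$, and the location alone is asymptotically a Brownian bridge if and only if $n=o(L)$. We also compute the limiting distance at both thresholds.
\end{abstract}

\section{Introduction}

The directed landscape $\cL(x,s;y,t)$ of Dauvergne, Ortmann and Vir\'ag \cite{DOV} is the scaling limit of random planar metrics in the Kardar--Parisi--Zhang class. Let $\Pi$ be its almost surely unique geodesic from $(0,0)$ to $(0,1)$, and let $\cL(s)=\cL(0,0;\Pi(s),s)$ be the length accumulated by time $s$.

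Liu \cite{Liu} proved that, given $\cL(1)=L\to\infty$, the variables $2L^{1/4}\Pi(s)$ and $L^{-1/4}(\cL(s)-sL)$ at one fixed time $s$ become independent Gaussians. Liu and Wang \cite{LW} conjectured that, as processes, they become two independent standard Brownian bridges $\mathbb B_1,\mathbb B_2$. Ganguly, Hegde and Zhang \cite{GHZ} proved that $2L^{1/4}\Pi$ converges weakly to $\mathbb B_1$ given $\cL(1)>L$. Liu, Ma and Tripathi \cite{LMT} found a non-Gaussian one-point limit within time $O(L^{-3/2})$ of an endpoint. In this paper we determine how closely the conditioned geodesic can be inspected before it is distinguished from the two bridges.

\bigskip

Take a partition $0=s_0<s_1<\dots<s_n=1$ with $n\ge2$, which may depend on $L$ in any way, and put
\begin{equation}
T=L^{3/2},\qquad \tau_j=T(s_j-s_{j-1}),\qquad S_1=\sum_{j=1}^n\frac1{\tau_j},\qquad S_2=\sum_{j=1}^n\frac1{\tau_j^2}.
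\end{equation}
Let $d_{\Pi,\cL}$ be the total variation distance $\sup_A|\mu(A)-\nu(A)|$ between the laws of
\[
\Big(2L^{1/4}\Pi(s_j),\ \frac{\cL(s_j)-s_jL}{L^{1/4}}\Big)_{0<j<n}\ \text{ given }\cL(1)=L
\qquad\text{and}\qquad \big(\mathbb B_1(s_j),\mathbb B_2(s_j)\big)_{0<j<n}.
\]
Let $d_\Pi$ be the same distance for the first coordinates alone. As in \cite{Liu}, conditioning on $\cL(1)=L$ means conditioning on $|\cL(1)-L|<\epsilon$ and letting $\epsilon\downarrow0$. We check in Section~\ref{sec:prop} that this limit exists. We write $c,C$ for positive absolute constants, and $A\asymp B$ for $cB\le A\le CB$.

\begin{thm}[Distance to the Brownian bridges]\label{thm:main}
\emph{(i)} There is $L_0$ such that for all $L\ge L_0$ and all partitions,
\begin{equation}
d_\Pi\asymp\min\{1,\sqrt{S_2}\},\qquad
d_{\Pi,\cL}\asymp\begin{cases}\min\{1,\sqrt{S_1}\},&n\ge3,\\ \min\{1,\,|1-2s_1|\sqrt{S_1}+S_1\},&n=2.\end{cases}
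\end{equation}
\emph{(ii)} Suppose that $\min_j\tau_j\to\infty$, and let $\kappa\in[0,\infty]$. Then
\begin{align}
S_1\to\kappa\quad&\Longrightarrow\quad d_{\Pi,\cL}\to\erf\big(\sqrt{\kappa/48}\big),\label{eq:lim1}\\
2S_2+\sum_{j=1}^{n-1}\frac1{\tau_j\tau_{j+1}}\to\kappa\quad&\Longrightarrow\quad d_{\Pi}\to\erf\big(\sqrt{\kappa/512}\big).\label{eq:lim2}
\end{align}
\end{thm}

\begin{rmk}
Thus $d_{\Pi,\cL}\to0$ if and only if $S_1\to0$, and $d_\Pi\to0$ if and only if $S_2\to0$. For one fixed time this gives the limit law of \cite{Liu} with its optimal rate, which is $L^{-3/4}$ for $s\ne1/2$ and $L^{-3/2}$ for $s=1/2$. For a fixed partition it gives the conjecture of \cite{LW} in the sense of finite-dimensional distributions. The theorem compares densities in $L^1$, not pointwise, and it does not describe the path between the times $s_j$.
\end{rmk}

\begin{cor}\label{cor}
Let $s_j=j/n$. As $L\to\infty$, uniformly in $n\ge2$,
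\[
d_{\Pi,\cL}=\erf\Big(\frac{n}{\sqrt{48}\,L^{3/4}}\Big)+o(1),\qquad
d_\Pi=\erf\Big(\sqrt{\frac{3n^3}{512L^3}}\Big)+o(1).
\]
\end{cor}

The second threshold arises because the geodesic is slightly more rigid than a Brownian bridge. If the conditioning is replaced by an exponential tilt, the missing randomness is independent two-sided exponential noise.

\begin{thm}\label{thm:noise}
Reweight the law of the landscape by $e^{2\sqrt L\cL(1)}/\EE e^{2\sqrt L\cL(1)}$. Let $\chi_j$ be i.i.d.\ with density $\frac12e^{-|x|}$, independent of the landscape. For every $L>0$ and every partition, the total variation distance between
\[
\Big(\Pi(s_j)+\frac{\chi_j}{8L}\Big)_{0<j<n}\qquad\text{and}\qquad\Big(\frac{\mathbb B_1(s_j)}{2L^{1/4}}\Big)_{0<j<n}
\]
is at most $C\sum_je^{-c\tau_j}$.
\end{thm}

Both theorems come from an explicit, exponentially accurate approximation of the multi-time density. As in \cite{GHZ}, we combine the shift invariance of Borodin, Gorin and Wheeler \cite{BGW} with the Brownian Gibbs property, and we are guided by the tent shape of the conditioned Airy process found in \cite{GH}. Unlike \cite{GHZ}, we need no coalescence estimate. The quadrangle inequality gives an upper bound on the density in terms of independent Airy processes. This bound has total mass close to one, so it must be close to the density.

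\bigskip

Section~\ref{sec:density} states the approximation, and Section~\ref{sec:prop} proves it together with Theorem~\ref{thm:noise}. Section~\ref{sec:proof} derives Theorem~\ref{thm:main} and Corollary~\ref{cor}.

\section{The joint density function}\label{sec:density}

We multiply times, locations and lengths by $T$, $L$ and $L^{1/2}$. By scale invariance, we then study the geodesic $\pi$ from $(0,0)$ to $(0,T)$, given that its length $W=\cL(0,0;0,T)$ equals $T$. Put
\[
t_j=Ts_j,\qquad x_j=\pi(t_j),\qquad y_j=x_j-x_{j-1},\qquad w_j=\cL(x_{j-1},t_{j-1};x_j,t_j).
\]
The vector $(y_j,w_j)_{j=1}^n$ lies in $\cH_W=\{\sum y_j=0,\ \sum w_j=W\}$, which carries Lebesgue measure in the first $n-1$ pairs. On $\cH_T$ the Gaussian law of Theorem~\ref{thm:main} has density
\begin{equation}\label{eq:gauss}
\frac{\prod_j\phi_{\tau_j}(y_j,w_j)}{\phi_T(0,T)},\qquad \phi_\tau(y,w)=\frac1{\pi\tau}\exp\Big(-\frac{2y^2}\tau-\frac{(w-\tau)^2}{2\tau}\Big).
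\end{equation}

Below, $\xi$-contours run in the left half plane from $e^{-2\pi\ii/3}\infty$ to $e^{2\pi\ii/3}\infty$, and $\eta$-contours run in the right half plane from $e^{-\pi\ii/3}\infty$ to $e^{\pi\ii/3}\infty$. With $G_{\tau,y,w}(\zeta)=\tau\zeta^3/3+y\zeta^2-w\zeta$, define
\begin{equation}
\rp=2^{n-1}\int\prod_{j=1}^{n-1}(\eta_j-\xi_{j+1})(\eta_{j+1}-\xi_j)\prod_{j=1}^n\frac{e^{G_{\tau_j,y_j,w_j}(\eta_j)-G_{\tau_j,y_j,w_j}(\xi_j)}}{\eta_j-\xi_j}\frac{\dd\xi_j\,\dd\eta_j}{(2\pi\ii)^2}.
\end{equation}
For $n=2$ this is the first term of the series of \cite{LiuOne}, which is the term analyzed in \cite{Liu}. For a polynomial $\omega$, set
\[
\rK_\tau[\omega](y,w)=\iint\omega(\xi,\eta)\frac{e^{G_{\tau,y,w}(\eta)-G_{\tau,y,w}(\xi)}}{\eta-\xi}\frac{\dd\xi\,\dd\eta}{(2\pi\ii)^2},\qquad k_\tau(w)=\rK_\tau[1](0,w).
\]

\begin{prop}\label{prop}
There is $c_0>0$ with the following property. If $\varepsilon:=\sum_je^{-c_0\tau_j}\le c_0$, then given $W=T$ the vector $(y_j,w_j)_j$ has a density $p$ on $\cH_T$, and
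\[
\int_{\cH_T}\Big|p-\frac{\rp}{k_T(T)}\Big|\le C\varepsilon .
\]
\end{prop}

We now write $\rp$ as a matrix product. Let $\ba=(1,\eta,-\xi,-\xi\eta)^\top$ and $\bb=(-\xi\eta,\eta,-\xi,1)^\top$. Then $\bb(\xi,\eta)^\top\ba(\xi',\eta')=(\eta-\xi')(\eta'-\xi)$, so on $\cH_W$
\begin{equation}\label{eq:matrix}
\rp=\tfrac12e^{2T/3-2W}\big(M_{\tau_1}(y_1,w_1)\cdots M_{\tau_n}(y_n,w_n)\big)_{14},\qquad M_\tau=2e^{2w-2\tau/3}\,\rK_\tau[\ba\bb^\top].
\end{equation}
These matrices are real, and inequalities between matrices are meant entrywise. We use the notation
\begin{gather*}
v=\frac y\tau,\qquad a=w+\frac{y^2}\tau,\qquad \be=\tfrac12(1,1,1,1)^\top,\qquad P=\be\be^\top,\qquad\gamma_{\lambda,\tau}(y)=\sqrt{\frac\lambda{\pi\tau}}e^{-\lambda y^2/\tau},\\
\rB_\tau(a)=\frac1\tau\min_{1\le\lambda\le3}e^{\tau\lambda^3/12-\lambda a},\qquad \Phi_\tau(y,w)=\frac1\tau\exp\Big(-\frac{y^2}\tau-\frac{|a-\tau|}{2\sqrt\tau}\Big).
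\end{gather*}

\begin{lm}\label{lm:M}
Let $\omega$ be an entry of $\ba\bb^\top$, and let all time parameters be at least $1$.
\begin{itemize}
\item[(a)] We have $|\rK_\tau[\omega]|\le C(1+|v|)^4\rB_\tau(a)$ and
\begin{equation}\label{eq:env}
e^{2w-2\tau/3}\rB_\tau(a)\le C\Phi_\tau\exp\big(-\tau v^2-\tfrac18\min\{|a-\tau|^2/\tau,|a-\tau|\}\big).
\end{equation}
In particular $|M_\tau|\le C\Phi_\tau$.
\item[(b)] Put $\rho=a/\tau$. There is a smooth function $\omega_1$ such that, uniformly for $(v,\rho)$ near $(0,1)$,
\[
\rK_\tau[\omega]=\frac{e^{-\frac43\tau\rho^{3/2}}}{8\pi\tau\rho}\Big(\omega(-v-\sqrt\rho,-v+\sqrt\rho)+\frac{\omega_1(v,\rho)}\tau+O(\tau^{-2})\Big).
\]
\item[(c)] We have $M_\sigma*M_\tau=M_{\sigma+\tau}$, $\iint M_\tau=P$ and $\int e^{2w}\rK_\tau[1]\,\dd w=\frac18e^{2\tau/3}\gamma_{2,\tau}(y)$.
\item[(d)] The integral of $\rp$ over $\{\sum w_j=W\}$ equals
\[
\int_{2+\ii\R}\frac{e^{T\lambda^3/12-\lambda W}}{2\sqrt{\pi T}\lambda^{3/2}}\,\rmq_\lambda\,\frac{\dd\lambda}{2\pi\ii},\qquad
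\rmq_\lambda=\prod_{j=1}^{n-1}\Big(1-\frac{\partial_{x_j}^2}{4\lambda^4}\Big)\gamma_\lambda,\qquad \gamma_\lambda=\frac{\prod_j\gamma_{\lambda,\tau_j}(y_j)}{\gamma_{\lambda,T}(0)}.
\]
\end{itemize}
\end{lm}

\begin{proof}
A shift of both variables gives
\begin{equation}\label{eq:shift}
\rK_\tau[\omega](y,w)=\rK_\tau[\omega(\xi-v,\eta-v)](0,a).
\end{equation}
On the right side, move the contours to $\re\eta=-\re\xi=\lambda/2$. The modulus of the exponential becomes $e^{\tau\lambda^3/12-\lambda a}e^{-\tau\lambda((\im\xi)^2+(\im\eta)^2)/2}$, which gives the first bound in (a). Writing $\lambda=2+\theta$, the left side of \eqref{eq:env} is at most $\tau^{-1}e^{-2y^2/\tau}e^{\tau\theta^2-\theta(a-\tau)}$ for all $|\theta|\le1$. The geometric mean of the bounds for $|\theta|=\tau^{-1/2}$ and $|\theta|=\frac12\min\{|a-\tau|/\tau,1\}$ gives \eqref{eq:env}. For $\lambda=2\sqrt\rho$ the contours pass through the saddle points, and Laplace's method gives (b).

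Next, change variables to $\lambda=\eta-\xi$ and $(\eta+\xi)/2$. The integral in the second variable is Gaussian, and we obtain
\begin{equation}\label{eq:laplace}
\rK_\tau[\omega]=\int_{2+\ii\R}\frac{e^{\tau\lambda^3/12-\lambda w}}{2\lambda^2}\,\omega\Big(\frac{\partial_y}{2\lambda}-\frac\lambda2,\frac{\partial_y}{2\lambda}+\frac\lambda2\Big)\gamma_{\lambda,\tau}(y)\frac{\dd\lambda}{2\pi\ii}.
\end{equation}
Hence $\iint e^{(\lambda-2)w+\ii uy}M_\tau=e^{\tau(\lambda^3/12-2/3-u^2/(4\lambda))}\lambda^{-2}\ba\bb^\top$, evaluated at $\xi,\eta=-\frac{\ii u}{2\lambda}\mp\frac\lambda2$. Since $\bb^\top\ba=\lambda^2$, the matrix $\lambda^{-2}\ba\bb^\top$ is idempotent, and (c) follows. In (d), convolution in $w$ forces a common $\lambda$ in all factors \eqref{eq:laplace}. The factor $(\eta_j-\xi_{j+1})(\eta_{j+1}-\xi_j)$ then becomes $\lambda^2-(\partial_{y_j}-\partial_{y_{j+1}})^2/(4\lambda^2)$, and $\partial_{y_j}-\partial_{y_{j+1}}=\partial_{x_j}$.
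\end{proof}

\section{Proof of Proposition~\ref{prop} and Theorem~\ref{thm:noise}}\label{sec:prop}

The landscape is independent on disjoint time intervals, and it has translation, shear, scaling and flip symmetries \cite[Lemma 10.2]{DOV}. Write $A=A^\tau=\cL(0,0;\cdot,\tau)$. We also use the following known facts.

\begin{itemize}
\item[(F1)] \cite{DOV} For $s<t$, the function $S(x,y)=\cL(x,s;y,t)$ satisfies the quadrangle inequality $S(x,y)+S(x',y')\ge S(x,y')+S(x',y)$ whenever $x\le x'$ and $y\le y'$.
\item[(F2)] \cite[Corollary 10.7]{DOV} There is a random $\mathfrak C$ with $\PP(\mathfrak C>r)\le Ce^{-cr^{3/2}}$ such that for all $u=(x,s;y,t)$,
\[
\Big|\cL(u)+\frac{(x-y)^2}{t-s}\Big|\le\mathfrak C\,(t-s)^{1/3}\log^{4/3}\Big(\frac{2(\|u\|+2)}{t-s}\Big)\log^{2/3}(\|u\|+2).
\]
\item[(F3)] \cite[Section 1.4]{BGW} If $u_1\ge\dots\ge u_m$ and $u_1'\le\dots\le u_m'$, then $(\cL(u_i,0;u_i',\tau))_i$ has the law of $(A(u_i'-u_i))_i$. Equalities are allowed by continuity.
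\item[(F4)] \cite{CH} The process $A$ is the top curve of the rescaled parabolic Airy line ensemble. Given the other curves and the values of $A$ outside an interval, it is a rate $2$ Brownian bridge on that interval, conditioned to stay above the second curve. This conditioned bridge stochastically dominates the free one.
\item[(F5)] \cite{PS,Joh} The ensemble is determinantal. After a conjugation, its kernel at $(u,h;u',h')$ is $\widetilde K(u,h;u',h')-\mathbf 1_{u<u'}g_{u'-u}(h'-h)$, where
\[
g_r(z)=\frac{e^{-z^2/(4r)}}{\sqrt{4\pi r}},\qquad\widetilde K(u,h;u',h')=\iint\frac{e^{G_{\tau,u',h'}(\eta)-G_{\tau,u,h}(\xi)}}{\eta-\xi}\frac{\dd\xi\,\dd\eta}{(2\pi\ii)^2}.
\]
\end{itemize}

Let $\varrho_m$ be the correlation functions in (F5), and let $f$ be the density of $(A(u_i))_{i\le m}$ at $(h_i)_{i\le m}$. A point of the ensemble lies on the top curve unless another point lies above it. Therefore
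\begin{equation}\label{eq:bonf}
0\le\varrho_m-f\le\sum_i\int_{h_i}^\infty\varrho_{m+1}\big((u_1,h_1),\dots,(u_m,h_m),(u_i,h)\big)\,\dd h.
\end{equation}
In particular, the density $f_\tau$ of $A^\tau(0)$ satisfies $k_\tau(a)(1-\int_a^\infty k_\tau)\le f_\tau(a)\le k_\tau(a)$. With Lemma~\ref{lm:M}, this gives for large $T$
\begin{equation}\label{eq:TW}
\begin{split}
f_T(T)&=(1+O(e^{-cT}))\,k_T(T)\asymp T^{-1}e^{-4T/3},\\
\EE e^{2W}&=(1+O(e^{-cT}))\int e^{2w}k_T(w)\,\dd w\asymp T^{-1/2}e^{2T/3}.
\end{split}
\end{equation}

The proof uses three lemmas. The first bounds densities by tail expectations.

\begin{lm}\label{lm:smooth}
Let $\varphi\ge0$ be nonzero, continuous, piecewise linear and compactly supported, and put $H=\frac12\int\varphi'\,\dd A$. Let $\Psi\ge0$ and $Z$ be functions of $A$ and of an independent random element, with $\EE[\Psi H_+]<\infty$. Suppose that on $\{\Psi>0\}$, adding $r\varphi$ to $A$ with $r\ge0$ preserves $\Psi$ and adds $r$ to $Z$. Then $\EE[\Psi;Z\in\dd z]$ has a density, which has one-sided limits everywhere and is at most $\EE[\Psi H_+;Z\ge z]$.
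\end{lm}

This lemma justifies the conditioning. Fix $0<t_*<T$ and put $g=\cL(\cdot,t_*;0,T)$, so that $\pi(t_*)$ is the unique maximizer of $\cL(0,0;\cdot,t_*)+g$. Let $\Psi\ge0$ be a bounded function of $\pi(t_*)$ and of the landscape before time $t_*$. For $k\in\mathbb Z$, multiply $\Psi$ by the indicator that the maximizer is unique and lies in $[k,k+1)$. Apply the lemma with $A=g$, $Z=W$, and the trapezoid $\varphi$ that equals $1$ on $[k,k+1]$ and $0$ off $[k-1,k+2]$. Let
\[
H_*=\tfrac12\big(g(k)+g(k+1)-g(k-1)-g(k+2)\big)_+\quad\text{at }k=\lfloor\pi(t_*)\rfloor.
\]
This variable is integrable by (F2), so the sum of the densities over $k$ converges uniformly. Thus the limit defining $\EE[\Psi\mid W=T]$ exists, and
\begin{equation}\label{eq:cond}
f_T(T)\,\EE[\Psi\mid W=T]\le\EE[\Psi H_*;W\ge T].
\end{equation}
This domination also shows that the limit is a probability measure.

For $y\in\R$ and integers $R,R'\ge1$, define the four slopes
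\begin{equation}\label{eq:slopes}
\beta^\pm=\frac{A(y)-A(y\pm R)}{2R},\qquad\alpha^\pm=\frac{A(y\mp R)-A(y\mp R\mp R')}{2R'}.
\end{equation}
Put $\bar\ba=(1,|\alpha^+|,|\alpha^-|,|\alpha^+\alpha^-|)^\top$ and $\bar\bb=(|\beta^+\beta^-|,|\beta^-|,|\beta^+|,1)^\top$, and define
\[
\bar M_{\tau,R,R'}(y,w)\,\dd w=2e^{2w-2\tau/3}\,\EE[\bar\ba\bar\bb^\top;A(y)\in\dd w].
\]

\begin{lm}\label{lm:upper}
Let $R_0,\dots,R_n$ be any positive integers. The unconditioned law of $(x_1,\dots,x_{n-1},w_1,\dots,w_n)$ has a density, which is at most the expression \eqref{eq:matrix} with each $M_{\tau_j}$ replaced by $\bar M_{\tau_j,R_j,R_{j-1}}$.
\end{lm}

\begin{lm}\label{lm:compare}
For large $\tau$, integers $1\le R,R'\le\tau/100$, every $y$ and almost every $w$, each entry of $\bar M_{\tau,R,R'}-M_\tau$ is at most $Ce^{-c\min\{R,R'\}}\Phi_\tau$.
\end{lm}

Assuming the lemmas, we prove Proposition~\ref{prop}. If $c_0$ is small, all $\tau_j$ are large. Choose $R_j=\lfloor\min\{\tau_j,\tau_{j+1}\}/100\rfloor$ for $0<j<n$, and $R_0=R_1$, $R_n=R_{n-1}$. Let $E_j$ be the matrix with all entries equal to the bound $\epsilon_j\Phi_{\tau_j}$ of Lemma~\ref{lm:compare}. For small $c_0$ we have $\sum\epsilon_j\le C\varepsilon$. Let $\hat\rp$ be \eqref{eq:matrix} with $M_{\tau_j}+E_j$ in place of $M_{\tau_j}$. It is a continuous upper bound on the unconditioned density. Hence $p$ exists, and
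\begin{equation}\label{eq:dom}
f_T(T)\,p\le\hat\rp\quad\text{on }\cH_T.
\end{equation}

Since $\bar M\ge0$, we have $M_{\tau_j}\ge-E_j$, and so $|M_{\tau_j}|\le M_{\tau_j}+2E_j$. Expanding the products gives
\[
\Big|\prod_j(M_{\tau_j}+E_j)-\prod_jM_{\tau_j}\Big|\le\prod_j(M_{\tau_j}+3E_j)-\prod_j(M_{\tau_j}+2E_j).
\]
The integral of the right side over $\cH_T$ is a sum over nonempty sets $I\subset\{1,\dots,n\}$. The term for $I$ is $3^{|I|}-2^{|I|}$ times a convolution evaluated at $(0,T)$, with factors $E_j$ for $j\in I$ and $M_{\tau_j}$ for $j\notin I$. Merge consecutive factors $M$ by Lemma~\ref{lm:M}(c). At most $2|I|+1$ factors remain, each bounded by $C\Phi_\sigma$ or $\epsilon_j\Phi_\sigma$, and their durations $\sigma$ sum to $T$. Use $\Phi_\sigma\le1/\sigma$ for the longest factor and $\iint\Phi_\sigma\le C$ for the others. The term is then at most $T^{-1}\prod_{j\in I}(C\epsilon_j)$. Summing over $I$ and using \eqref{eq:TW},
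\begin{equation}\label{eq:close}
\int_{\cH_T}|\hat\rp-\rp|\le C\varepsilon\,k_T(T).
\end{equation}
Also $\int_{\cH_T}\rp=k_T(T)$ by Lemma~\ref{lm:M}(c). So \eqref{eq:dom} gives
\[
\int_{\cH_T}|\hat\rp-f_T(T)p|=\int_{\cH_T}\hat\rp-f_T(T)\le C\varepsilon\,k_T(T).
\]
Together with \eqref{eq:close} and \eqref{eq:TW}, this proves Proposition~\ref{prop}.

\bigskip

For Theorem~\ref{thm:noise} we may assume $\varepsilon\le c_0$. After rescaling, the tilt is $e^{2W}$ and the noise is $\chi_j/8$. Repeat the argument above with all densities multiplied by $e^{2W}$ and integrated over $W$ as well. For the longest factor use $\sup_y\int\Phi_\sigma\,\dd w\le C/\sqrt\sigma$, and for the total mass use the second line of \eqref{eq:TW}. By Lemma~\ref{lm:M}(d), the tilted density of $(x_j)$ is within $C\varepsilon$ in $L^1$ of
\[
\rmq_2=\prod_j\big(1-\partial_{x_j}^2/64\big)\gamma_2.
\]
The characteristic function of $\chi_j/8$ is $(1+u^2/64)^{-1}$. Convolution with the noise therefore turns $\rmq_2$ into the Brownian bridge density $\gamma_2$, which proves the theorem.

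\subsection{Proof of Lemma~\ref{lm:smooth}}

For a rate $2$ bridge on an interval containing the support of $\varphi$, the variable $H$ is a centered Gaussian of variance $\sigma^2=\frac12\int(\varphi')^2$. Its covariance with the value at $x$ is $\varphi(x)$. Put $\zeta=H/\sigma^2$, and condition on $A-\zeta\varphi$, the lower curves and the independent element. By (F4), $\zeta$ has density proportional to $e^{-\sigma^2\zeta^2/2}$ on a right half-line. The set $\{\Psi>0\}$ is also a right half-line in $\zeta$, possibly empty or all of $\R$, and $\Psi$ and $Z-\zeta$ are constant on it. The conditional form of the lemma now follows from
\[
e^{-\sigma^2\zeta^2/2}\le\int_\zeta^\infty(\sigma^2u)_+e^{-\sigma^2u^2/2}\,\dd u.
\]
Taking expectations and using dominated convergence completes the proof.

\subsection{Proof of Lemma~\ref{lm:upper}}

For a standard Brownian bridge $\mathbb B$, let $q_N(u)=\PP(\mathbb B(k/N)\le uk/N\text{ for }1\le k\le N)$. We first note that
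\begin{equation}\label{eq:ballot}
\sqrt N q_N(u)\to\sqrt2\,u_+\ \text{ locally uniformly},\qquad\sqrt Nq_N(u)\le Ce^{C|u|}.
\end{equation}
Indeed, a standard Gaussian walk stays positive for $N$ steps with probability asymptotic to $(\pi N)^{-1/2}$ \cite[Chapter XII]{Fel}. Given this event, its endpoint divided by $\sqrt N$ converges in law to the density $u_+e^{-u^2/2}$ \cite{Bol}. Thus $\sqrt Nq_N(u)\,\dd u\to\sqrt2u_+\,\dd u$ vaguely. Since $q_N$ is increasing, the first claim follows. By Pr\'ekopa's theorem $q_N$ is log-concave, so $q_N(u)\le q_N(1)(q_N(2)/q_N(1))^{u-1}$ for $u\ge2$. This gives the second claim.

Let $\mathcal S_j(x,x')=\cL(x,t_{j-1};x',t_j)$. The geodesic locations form the unique maximizer of $F(\mathbf x)=\sum_j\mathcal S_j(x_{j-1},x_j)$, where $x_0=x_n=0$. The function $F$ is continuous and tends to $-\infty$ at infinity. Hence its maximizers on the lattice $(N^{-1}\mathbb Z)^{n-1}$ converge to the geodesic locations as $N\to\infty$.

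Fix a lattice point $\mathbf x$ and write $y_j=x_j-x_{j-1}$. If $\mathbf x$ is a lattice maximizer, then for $0<j<n$, both signs, and $u\in N^{-1}\mathbb Z\cap(0,R_j]$,
\begin{equation}\label{eq:local}
\mathcal S_j(x_{j-1},x_j\pm u)-\mathcal S_j(x_{j-1},x_j)+\mathcal S_{j+1}(x_j\pm u,z)-\mathcal S_{j+1}(x_j,z)\le0
\end{equation}
with $z=x_{j+1}$. By (F1), it then holds with $z=x_{j+1}\mp R_{j+1}$ too. We keep only these weaker inequalities. They involve $\mathcal S_j$ only at finitely many points of the polygonal path
\[
(x_{j-1}+R_{j-1},\,x_j-R_j)\to(x_{j-1},\,x_j-R_j)\to(x_{j-1},\,x_j+R_j)\to(x_{j-1}-R_{j-1},\,x_j+R_j).
\]
This path contains $(x_{j-1},x_j)$. Its first coordinate is nonincreasing and its second is nondecreasing. By (F3), we may replace $\mathcal S_j(x,x')$ on it by $A_j(x'-x)$, where the $A_j$ are independent and distributed as $A^{\tau_j}$. The lengths become $A_j(y_j)$, and the inequalities become
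\begin{equation}\label{eq:arms}
A_j(y_j\pm u)-A_j(y_j)+A_{j+1}(y_{j+1}\mp R_{j+1}\mp u)-A_{j+1}(y_{j+1}\mp R_{j+1})\le0.
\end{equation}

For each $j$, condition on the lower curves and on the five values of $A_j$ in \eqref{eq:slopes}, with $(y,R,R')=(y_j,R_j,R_{j-1})$. Call the resulting slopes $\alpha_j^\pm,\beta_j^\pm$. The event \eqref{eq:arms} is decreasing in the arcs between these five points. By (F4), its probability can only increase if the arcs are replaced by independent free bridges. Each pair $(j,\pm)$ uses two arcs, and no arc is used twice. The sum in \eqref{eq:arms} is then a rate $4$ bridge on $[0,R_j]$ ending at $-2R_j(\beta_j^\pm+\alpha_{j+1}^\pm)$. So the conditional probability is at most
\[
Q_N(\mathbf x)=\prod_{j=1}^{n-1}\prod_\pm q_{NR_j}\big(\sqrt{R_j}\,(\beta_j^\pm+\alpha_{j+1}^\pm)\big).
\]

Let $\psi\ge0$ be continuous with compact support. The expectation of $\psi$ at the geodesic locations and lengths is therefore at most
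\[
\lim_{N\to\infty}\EE\sum_{\mathbf x}\psi\big(\mathbf x,(A_j(y_j))_j\big)Q_N(\mathbf x)
=\EE\int\psi\big(\mathbf x,(A_j(y_j))_j\big)\prod_{j=1}^{n-1}2(\beta_j^++\alpha_{j+1}^+)_+(\beta_j^-+\alpha_{j+1}^-)_+\,\dd\mathbf x.
\]
Here the Riemann sums converge almost surely by \eqref{eq:ballot}. They are dominated because, by (F2), the supremum of $|A_j|$ on a compact set has all exponential moments. The $j$th factor of the product is at most $2\bar\bb_j^\top\bar\ba_{j+1}$, and independence of the $A_j$ gives the lemma.

\subsection{Proof of Lemma~\ref{lm:compare}}

Let $r=R+R'\le\tau/50$, $(u_{-2},\dots,u_2)=(-r,-R,0,R,r)$ and $h_i=A(u_i)$. The process $A(y+u)$ has the law of $A(u)-2vu-y^2/\tau$. We may therefore replace the condition $A(y)=w$ by $h_0=a$, and take
\[
\beta^\pm=\frac{a-h_{\pm1}}{2R}\pm v,\qquad\alpha^\mp=\frac{h_{\pm1}-h_{\pm2}}{2R'}\pm v.
\]
Let $\mu$ be the joint density of $(h_i)$ at $h_0=a$, viewed as a measure in the other four variables. Its mass is $f_\tau(a)\le k_\tau(a)\le C\rB_\tau(a)$. Each entry of $\bar\ba\bar\bb^\top$ is $|\Omega|$, where $\Omega$ is a product of distinct slopes. The matching entry $\omega$ of $\ba\bb^\top$ is obtained by replacing $\beta^-,\alpha^+$ with $\eta$ and $\beta^+,\alpha^-$ with $-\xi$. We must show that
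\begin{equation}\label{eq:goal}
\int|\Omega|\,\dd\mu\le\rK_\tau[\omega](y,w)+Ce^{-c\min\{R,R'\}}e^{2\tau/3-2w}\Phi_\tau.
\end{equation}
Call a quantity \emph{negligible} if it has a bound of the form of the last term.

Put $h^*=\max_{i\ne0}|h_i|$, so that $|\Omega|\le(1+|v|+|a|+h^*)^4$. Lemma~\ref{lm:smooth} with $\varphi(u)=(1-|u|)_+$ gives, for $\lambda\in[1,3]$,
\[
\int_{h^*>\tau^2}(h^*)^4\,\dd\mu\le e^{-\lambda a}\,\EE\big[(h^*)^4H_+e^{\lambda A(0)};h^*>\tau^2\big]\le Ce^{-\lambda a}e^{C\tau-c\tau^{5/2}}.
\]
The last step uses H\"older's inequality and the tail bound (F2) at time $1$, rescaled. By \eqref{eq:env}, the contribution of $\{h^*>\tau^2\}$ to \eqref{eq:goal} is negligible. The rest of the left side, and also $|\rK_\tau[\omega]|$, is at most $C\tau^8(1+|v|+|a|)^4\rB_\tau(a)$. By \eqref{eq:env} this is negligible unless
\begin{equation}\label{eq:window}
|v|\le1/100,\qquad|a-\tau|\le\tau/100.
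\end{equation}
We assume \eqref{eq:window} from now on. Then $e^{-c\min\{R,R'\}}\rB_\tau(a)$ and $e^{-3\tau/2}$ are negligible.

We compare $\mu$ with the signed measure $\nu$ of density
\[
\widetilde K(r,h_2;-r,h_{-2})\prod_{i=-1}^2g_{u_i-u_{i-1}}(h_i-h_{i-1}).
\]
For $|u|,|u'|\le r$ and $\lambda\in[1,3]$, the contours $\re\eta=-\re\xi=\lambda/2$ give
\begin{equation}\label{eq:Kbound}
|\widetilde K(u,h;u',h')|\le\frac C\tau\exp\Big(\frac{\tau\lambda^3}{12}+\frac{(u'-u)\lambda^2}4-\frac{\lambda(h+h')}2\Big).
\end{equation}
For complex $\zeta$, the function $e^{\zeta z-R\zeta^2}g_R(z)=g_R(z-2R\zeta)$ has integral $1$ and first moment $2R\zeta$. Apply this with $\zeta=\eta$ on the two left intervals and with $\zeta=-\xi$ on the two right intervals. Fubini's theorem and \eqref{eq:shift} give
\begin{equation}\label{eq:exact}
\int\Omega\,\dd\nu=\rK_\tau[\omega](y,w),\qquad\int\dd\nu=k_\tau(a).
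\end{equation}
Now take the $\lambda$ attaining the minimum in $\rB_\tau(a)$, and apply the same identity with $\zeta=\lambda/2$ to \eqref{eq:Kbound}. This gives $|\nu|\le C\rB_\tau(a)\mathbb G$, where under the probability measure $\mathbb G$ the slopes are independent Gaussians. Their means are $\lambda/2\pm v\in[0.49,1.51]$, and their variances are $1/(2R)$ or $1/(2R')$. So $\int(|\Omega|-\Omega)\,\dd|\nu|$ is negligible. Under $\mathbb G$, each $h_i$ has mean in $[0.93\tau,1.01\tau]$ and variance at most $\tau/25$. With $\mathcal U=[0.8\tau,\tau^2]^4$, it follows that
\begin{equation}\label{eq:out}
\int_{\mathcal U^c}(1+|\Omega|)\,\dd|\nu|\le Ce^{-c\tau}\rB_\tau(a).
\end{equation}

On $\mathcal U$, expand the determinants in \eqref{eq:bonf}, with $m=5$, into products of factors $\widetilde K$ and $-g$. A factor $g$ strictly increases the coordinate $u$, so every cycle of a permutation contains a factor $\widetilde K$. The only term of $\varrho_5$ with a single $\widetilde K$ is the density of $\nu$. The function $\varrho_6$ has no such term, since two of its points share a coordinate $u$. All factors $g$ are at most $1$. By \eqref{eq:Kbound} with $\lambda=2$, all factors $\widetilde K$ are at most $Ce^{-0.89\tau}$. The factors involving the sixth height decay exponentially in it. Thus the densities of $\mu$ and $\nu$ differ on $\mathcal U$ by at most $Ce^{-1.7\tau}$.

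By \eqref{eq:exact}, the mass of $\mu$ is at most that of $\nu$. With \eqref{eq:out} we get
\[
\mu(\mathcal U^c)\le Ce^{-c\tau}\rB_\tau(a)+C\tau^8e^{-1.7\tau}.
\]
Since $|\Omega|\le C\tau^8$ on $\{h^*\le\tau^2\}$, these estimates show that $\int|\Omega|\,\dd\mu-\int\Omega\,\dd\nu$ is negligible. By \eqref{eq:exact}, this proves \eqref{eq:goal}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The theorem follows from three lemmas. In the first two, $\delta\in(0,1)$ is a small absolute constant.

\begin{lm}\label{lm:pos}
If $S_2\le\delta$, then $d_\Pi\asymp\sqrt{S_2}$. Moreover, \eqref{eq:lim2} holds for $0<\kappa<\infty$.
\end{lm}

\begin{lm}\label{lm:joint}
Let $S_1\le\delta$. If $n\ge3$, then $d_{\Pi,\cL}\asymp\sqrt{S_1}$. If $n=2$, then $d_{\Pi,\cL}=c_1|1-2s_1|\sqrt{S_1}+O(S_1)$ for an absolute constant $c_1>0$. Moreover, \eqref{eq:lim1} holds for $0<\kappa<\infty$.
\end{lm}

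\begin{lm}\label{lm:short}
For each $K\ge1$ there are $c_K>0$ and $L_K$ such that $d_\Pi\ge c_K$ whenever $L\ge L_K$ and $\min_j\tau_j\le K$.
\end{lm}

Note that $d_{\Pi,\cL}\ge d_\Pi$, and that deleting times from the partition cannot increase either distance. When the relevant sum $S_k$ is at most $\delta$, part (i) follows from Lemmas~\ref{lm:pos} and~\ref{lm:joint}. For $n=2$ we also use $d_{\Pi,\cL}\ge d_\Pi\ge cS_1$.

When $S_k>\delta$, we only need a constant lower bound. Put $K=5/\delta$. If some $\tau_j\le K$, Lemma~\ref{lm:short} applies. Otherwise, delete times one by one. Each deletion lowers $S_k$ by at most $2/K<\delta/2$, and $S_k\le2/K$ once $n=2$. We therefore pass through a partition with $n\ge3$ and $\delta/2<S_k\le\delta$, to which the first two lemmas apply. This proves (i).

In (ii), the case $\kappa=0$ follows from (i). If $\kappa=\infty$, the same deletions make $S_k$ converge to any prescribed positive number. The finite case, applied along subsequences, then shows that the distance tends to $1$.

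For $n\le L^{5/4}$, Corollary~\ref{cor} follows from (ii) along subsequences. For larger $n$, pass to a subpartition with all gaps of order $L^{-5/4}$, for which both distances tend to $1$.

\bigskip

We now prove the lemmas. Since $\varepsilon\le CS_2/\min_j\tau_j$, Proposition~\ref{prop} applies in the first two of them. Its error is $O(S_2)$ when $S_2\le\delta$, and it is $o(1)$ in the two limits.

\subsection{Proof of Lemma~\ref{lm:pos}}

Put $V=\sqrt{S_2}$. By convexity $n^{3/2}/T\le V$, and $n/T\le1/\min_j\tau_j$ is small. By Lemma~\ref{lm:M}(d), the $\mathbf x$-marginal of $\rp/k_T(T)$ is $\rmq=\int\rmq_\lambda\,\mathrm m(\dd\theta)$. Here $\lambda=2+\ii\theta$, and $\mathrm m$ is the complex measure of total mass $1$ proportional to $\lambda^{-3/2}e^{-T\theta^2/2-\ii T\theta^3/12}\,\dd\theta$. With $r=2/\lambda-1=-\ii\theta/2+O(\theta^2)$, we have
\begin{equation}\label{eq:m}
|\mathrm m|(\dd\theta)\le C\sqrt Te^{-T\theta^2/2}\,\dd\theta,\qquad\int r\,\dd\mathrm m=O(T^{-1}),\qquad\int r^2\,\dd\mathrm m=-\frac1{4T}+O(T^{-3/2}).
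\end{equation}
Derivatives of $\gamma_{\lambda,\tau}$ of order at most $4$ are bounded by $C|\lambda|^5\gamma_{1,\tau}$. Expanding $\rmq_\lambda$ thus gives $\|\rmq_\lambda\|_{L^1}\le(C|\lambda|)^{5n}$. The range $|\theta|>1/2$ therefore contributes $O(e^{-cT})$, and we restrict to $|\theta|\le1/2$, where $|r|\le1/4$.

The inverse covariance matrix $J$ of $\gamma_2$ is tridiagonal, with $J_{jj}=4/\tau_j+4/\tau_{j+1}$ and $J_{j,j+1}=-4/\tau_{j+1}$. Hence $\sum J_{ij}^2\asymp V^2$. We use the Bargmann transform
\[
\mathcal B\psi(u)=e^{-u^\top J^{-1}u/2}\int e^{u^\top\mathbf x}\psi\gamma_2\,\dd\mathbf x.
\]
It maps Hermite polynomials to monomials, and so $\|\psi\|_{L^2(\gamma_2)}=\|\mathcal B\psi(Z)\|_2$, where $Z$ is a circular complex Gaussian vector with $\EE ZZ^*=J$. Integration by parts gives
\[
\mathcal B(\rmq_\lambda/\gamma_2)(Z)=F\Big(\frac1{4\lambda^4}\Big)e^{rQ/2},\qquad F(\zeta)=\prod_j(1-\zeta Z_j^2),\qquad Q=Z^\top J^{-1}Z.
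\]
The $Z_j$ with $j$ of a given parity are independent. Since $\EE Z_j^2=0$, we have $\EE|1-\zeta Z_j^2|^8=1+O(|\zeta|^2J_{jj}^2)$ when $|\zeta|V$ is bounded. Also, $Q$ is a sum of $n-1$ squares of independent standard complex Gaussians. Using the Cauchy--Schwarz inequality to separate the two parities, we get
\begin{equation}\label{eq:L4}
\|F(\zeta)\|_4=O(1)\ \text{ if }|\zeta|V=O(1),\qquad\|e^{rQ/2}\|_4=(1-4|r|^2)^{-(n-1)/8}\le e^{Cn|r|^2}.
\end{equation}

Suppose that $S_2\le\delta$. Cauchy's estimates on the circles $|\zeta|=1/V$ and $|r|=1/(4\sqrt n)$, together with \eqref{eq:L4} itself when $|r|\ge1/(8\sqrt n)$, give
\[
\Big\|F\Big(\frac1{4\lambda^4}\Big)e^{rQ/2}-1+\frac1{64}\sum_jZ_j^2-\frac{rQ}2-\frac{r^2Q^2}8\Big\|_2\le C\big(V^2+V\sqrt n|\theta|+n^{3/2}|\theta|^3\big)e^{Cn\theta^2}.
\]
Integrate against $\mathrm m$ and use $n/T\le V$. We find $\rmq/\gamma_2=1+\psi+O(V^{3/2})$ in $L^1(\gamma_2)$, where $\psi$ is the polynomial with
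\[
\mathcal B\psi(Z)=-\frac1{64}\sum_jZ_j^2+\frac Q2\int r\,\dd\mathrm m+\frac{Q^2}8\int r^2\,\dd\mathrm m.
\]
Here $\|\sum Z_j^2\|_2\asymp V$, $\|Q\|_2\asymp\sqrt n$ and $\|Q^2\|_2\asymp n$. The quartic term is orthogonal to the quadratic terms. By \eqref{eq:m},
\[
CV\ge\|\psi\|_2\ge\max\{cV-C\sqrt n/T,\ cn/T\},
\]
and the maximum is at least a constant multiple of $V$. The $L^1$ and $L^2$ norms of Gaussian polynomials of bounded degree are comparable, uniformly in the dimension \cite[Chapter 5]{Jan}. Hence $d_\Pi\asymp V$ if $\delta$ is small.

Now consider \eqref{eq:lim2} with $\kappa<\infty$. Then $V$ is bounded, $n/T\to0$ and $\|J\|\to0$. By \eqref{eq:L4} and Cauchy's estimates, $\|F(1/(4\lambda^4))e^{rQ/2}-F(1/64)\|_2=O(\sqrt n|\theta|e^{Cn\theta^2})$. Thus $\|\rmq-\rmq_2\|_{L^1}\to0$.

Both $\EE|\sum Z_j^4|^2=24\sum J_{ij}^4$ and $\EE\sum|Z_j|^6$ tend to $0$. Expanding the logarithm shows that $F(1/64)-e^{-\sum Z_j^2/64}\to0$ in probability. Both terms are bounded in $L^4$, by the argument for \eqref{eq:L4}, so the convergence holds in $L^2$. The second term is the transform of the density of $N(0,J^{-1}-I/32)$ relative to $\gamma_2$. So $d_\Pi$ is, up to $o(1)$, the distance between this law and $N(0,J^{-1})$.

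Finally, $\sum J_{ij}^2\to32\kappa$. After diagonalizing $J$, Lyapunov's theorem shows that under $\gamma_2$ the log-likelihood ratio tends to $N(-\sigma^2/2,\sigma^2)$, where $\sigma^2=\frac12\cdot32\kappa/32^2=\kappa/64$. The limit \eqref{eq:lim2} follows from
\begin{equation}\label{eq:erf}
\EE\big(1-e^{N(-\sigma^2/2,\sigma^2)}\big)_+=\erf(\sigma/\sqrt8).
\end{equation}

\subsection{Proof of Lemma~\ref{lm:joint}}

Write $z=\ell+\ii x=(w-\tau+2\ii y)/\sqrt\tau$. Then $v=x/(2\sqrt\tau)$ and $\rho=1+\ell/\sqrt\tau+x^2/(4\tau)$. For $|z|\le\tau^{1/10}$,
\[
2w-\frac{2\tau}3-\frac43\tau\rho^{3/2}=-\frac{|z|^2}2+\frac{\re z^3}{12\sqrt\tau}+O(|z|^4/\tau).
\]
In this range, Lemma~\ref{lm:M}(b) gives $M_\tau=\phi_\tau\cdot(P+\Delta)$ with
\begin{equation}\label{eq:Delta}
\Delta=\tau^{-1/2}D_1(z)+\tau^{-1}D_2(z)+O\big(\tau^{-3/2}(1+|z|)^9\big).
\end{equation}
The entries of $D_2$ are polynomials in $(\ell,x)$ of degree at most $6$, and
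\[
D_1=\Big(\frac{\re z^3}{12}-\ell\Big)P+\frac14(0,\ell-x,\ell+x,2\ell)^\top\be^\top+\frac14\be\,(2\ell,\ell-x,\ell+x,0).
\]
In particular $\be^\top D_1\be=\re z^3/12$. Recall that $\iint M_\tau=P$ and $|M_\tau|\le C\Phi_\tau$ for all $\tau\ge1$. Integrating \eqref{eq:Delta} and letting $\tau\to\infty$ shows that $D_1$ and $D_2$ have mean zero when $\ell,x$ are independent standard Gaussians.

From now on, expectations refer to the Gaussian law \eqref{eq:gauss}. Under it, $(z_j)$ is a circular complex Gaussian vector with $\EE z_i\bar z_j=2(\mathbf 1_{i=j}-\sqrt{\tau_i\tau_j}/T)$. The event $\mathcal G=\{|z_j|\le\tau_j^{1/10}\text{ for all }j\}$ has probability $1-O(S_2)$. By \eqref{eq:matrix} and Proposition~\ref{prop},
\begin{equation}\label{eq:LR}
d_{\Pi,\cL}=\EE[(1-\Lambda)_+;\mathcal G]+O(S_2),\qquad\Lambda=(4+O(T^{-1}))\Big(\prod_j(P+\Delta_j)\Big)_{14}.
\end{equation}

Put $\delta_j=\tau_j^{-1/2}(1+|z_j|)^3$, which is uniformly small on $\mathcal G$, and put $\delta_0=1$. Write the first row of $\prod_{i\le j}(P+\Delta_i)$ as $m_j(\be^\top+\mathbf f_j)$ with $\mathbf f_j\be=0$. Then $m_0=1/2$, $\mathbf f_0=(2,0,0,0)-\be^\top$, and
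\[
\frac{m_j}{m_{j-1}}=1+(\be^\top+\mathbf f_{j-1})\Delta_j\be,\qquad\mathbf f_j=\frac{m_{j-1}}{m_j}(\be^\top+\mathbf f_{j-1})\Delta_j(I-P).
\]
By induction, on $\mathcal G$ we have $\mathbf f_j=O(\delta_j)$, and hence $\mathbf f_j=\be^\top\Delta_j(I-P)+O(\delta_j^2+\delta_j\delta_{j-1})$. Moreover,
\begin{equation}\label{eq:log}
\log\Lambda=\sum_{j=1}^n\log\frac{m_j}{m_{j-1}}+\log\big(1+2(\mathbf f_n)_4\big)+O(T^{-1}).
\end{equation}

To first order, \eqref{eq:log} reads $\log\Lambda=U+O(\sum_{j\ge1}\delta_j^2)$, where
\[
U=U_0(z)-\frac{\re z_1}{2\sqrt{\tau_1}}-\frac{\re z_n}{2\sqrt{\tau_n}},\qquad U_0(z)=\sum_j\frac{\re z_j^3}{12\sqrt{\tau_j}}.
\]
The cubic and linear parts are orthogonal, and Wick's formula gives
\begin{equation}\label{eq:var}
\EE U_0^2=\frac16\sum_{i,j}\frac{(\mathbf 1_{i=j}-\sqrt{\tau_i\tau_j}/T)^3}{\sqrt{\tau_i\tau_j}}=\frac16\Big(S_1-\frac{3n-2}T\Big).
\end{equation}
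In particular $\EE U^2\le CS_1$. The function $(1-e^u)_+$ is $1$-Lipschitz and differs from $(-u)_+$ by at most $u^2$. Since $\EE U=0$, \eqref{eq:LR} becomes
\[
d_{\Pi,\cL}=\tfrac12\EE|U|+O(S_1).
\]
If $n\ge3$, then $(3n-2)/T\le\frac79n^2/T\le\frac79S_1$, so $\EE|U|\asymp\|U\|_2\asymp\sqrt{S_1}$. If $n=2$, then $(z_1,z_2)=(\sqrt{1-s_1},-\sqrt{s_1})\zeta$, where $\zeta$ has independent standard Gaussian real and imaginary parts. In this case
\[
U=(1-2s_1)\sqrt{S_1}\,\re\Big(\frac{\zeta^3}{12}-\frac\zeta2\Big).
\]
This proves the first two claims.

Now let $S_1\to\kappa\in(0,\infty)$ and $\min_j\tau_j\to\infty$. Then $S_2\to0$, and $\delta_1+\delta_n+\sum_{j\ge1}\delta_j^3\to0$ in probability. To second order, \eqref{eq:log} gives $\log\Lambda-U_0(z)-U_1(z)\to0$ in probability, where
\[
U_1(z)=\sum_{j=1}^n\frac1{\tau_j}\Big(\be^\top D_2(z_j)\be-\frac12\Big(\frac{\re z_j^3}{12}\Big)^2\Big)+\sum_{j=2}^n\frac{\be^\top D_1(z_{j-1})(I-P)D_1(z_j)\be}{\sqrt{\tau_{j-1}\tau_j}}.
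\]
Realize $z_j=\zeta_j-\sqrt{\tau_j/T}\,\zeta_*$, where the $\zeta_j$ are independent copies of $\zeta$ and $\zeta_*=\sum_j\sqrt{\tau_j/T}\,\zeta_j$. Write $\boldsymbol\zeta=(\zeta_j)$. A term by term comparison and the Cauchy--Schwarz inequality give $\EE|U_1(z)-U_1(\boldsymbol\zeta)|\le C\sqrt{S_2}\to0$. Since $\zeta_*$ is circular and independent of $z$, we have $U_0(z)=\EE[U_0(\boldsymbol\zeta)\mid z]$. So by \eqref{eq:var}, $\EE(U_0(z)-U_0(\boldsymbol\zeta))^2=(3n-2)/(6T)\to0$.

Lyapunov's theorem gives $U_0(\boldsymbol\zeta)\to N(0,\kappa/6)$ in law. Because $D_1$ and $D_2$ are centered, $U_1(\boldsymbol\zeta)$ has mean $-S_1/12$, and its variance is $O(S_2)$. Thus $\log\Lambda\to N(-\kappa/12,\kappa/6)$, and \eqref{eq:lim1} follows from \eqref{eq:LR} and \eqref{eq:erf}.

\subsection{Proof of Lemma~\ref{lm:short}}

In this proof, constants may depend on $K$. Let $[t,t+\tau]$ be an interval of the rescaled partition with $\tau\le K$. By the flip symmetry we may assume $t\le T/2$. Put $Y_\sigma=\pi(t+\sigma)-\pi(t)$. We claim that for large $T$,
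\begin{equation}\label{eq:thin}
\EE\big[e^{3Y_\tau^2/\tau}\mid W=T\big]\le C.
\end{equation}
Then $|Y_\tau|>r\sqrt\tau$ has conditional probability at most $Ce^{-3r^2}$. Under the Gaussian law, $Y_\tau$ has variance $\frac\tau4(1-\frac\tau T)\ge\tau/5$, so this event has probability at least $ce^{-2.6r^2}$. Taking $r$ large and fixed proves the lemma.

To prove \eqref{eq:thin}, put $m=6K$ and assume $T\ge4m$. For $i\in\mathbb Z$, let $\Xi_i\ge1$ be the smallest number such that
\[
\Big|\cL(x,u;x',u')+\frac{(x'-x)^2}{u'-u}\Big|\le\Xi_i+|x-i|+|x'-i|\qquad\text{for all }x,x'\in\R,\ t\le u<u'\le t+m.
\]
Its law does not depend on $i$ or $t$, and it has all exponential moments by (F2). Put $\Theta=\Xi_{\lfloor\pi(t)\rfloor}+|Y_m|$. Lengths add along the geodesic, so for $0<\sigma<m$
\[
\frac{(Y_\sigma-\sigma Y_m/m)^2}\sigma\le\frac{Y_\sigma^2}\sigma+\frac{(Y_m-Y_\sigma)^2}{m-\sigma}-\frac{Y_m^2}m\le9\Theta+2|Y_\sigma-\sigma Y_m/m|.
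\]
The left side is therefore at most $C\Theta$. It follows that $|Y_{m/2}|\le C\Theta$ and $3Y_\tau^2/\tau\le Y_m^2/m+C\Theta$.

We apply \eqref{eq:cond} with $t_*=t+m/2$. The function $g(x)+\cL(\pi(t),t;x,t_*)$ is maximal at $x=\pi(t_*)$, and the function $g(x)-\cL(x,t_*;\pi(t+m),t+m)$ is minimal there. Hence $|g(x)-g(\pi(t_*))|\le C\Theta$ for $|x-\pi(t_*)|\le2$, and $H_*\le C\Theta$. By \eqref{eq:TW} and monotone convergence, it suffices to show that
\begin{equation}\label{eq:last}
\EE\big[e^{Y_m^2/m+C\Theta};W\ge T\big]=O(T^{-1}e^{-4T/3}).
\end{equation}

Let $X_i=\max_{x\in[i,i+1]}\cL(0,0;x,t)$ and $X_k'=\max_{x\in[k,k+1]}\cL(x,t+m;0,T)$. If $t=0$, we use only $i=0$ and set $X_0=0$. The reverse triangle inequality gives
\begin{align*}
X_i+\min_{x\in[i,i+1]}\cL(x,t;i,t+1)&\le\cL(0,0;i,t+1),\\
X_k'+\min_{x\in[k,k+1]}\cL(k,t+m-1;x,t+m)&\le\cL(k,t+m-1;0,T).
\end{align*}
In each line the two summands are independent, and the minimum has a fixed law. Recall that $f_\sigma\le k_\sigma$. Lemma~\ref{lm:M}(c) for the first line, and Lemma~\ref{lm:M}(a) with $\lambda=2$ for the second, give
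\[
\sum_i\EE e^{2X_i}\le Ce^{2t/3},\qquad\PP(X_k'\ge b)\le CT^{-1}e^{2(T-t)/3-2b}\quad\text{for all }b\in\R.
\]
If $\lfloor\pi(t)\rfloor=i$ and $\lfloor\pi(t+m)\rfloor=k$, then
\[
W\le X_i+X_k'-\frac{(k-i)^2}m+C(\Xi_i+|k-i|).
\]
The variables $X_i,\Xi_i,X_k'$ are independent. Applying the tail bound for $X_k'$, we see that the left side of \eqref{eq:last} is at most
\[
CT^{-1}e^{2(T-t)/3-2T}\sum_i\EE e^{2X_i}\,\EE e^{C\Xi_i}\sum_ke^{-(k-i)^2/m+C|k-i|}=O(T^{-1}e^{-4T/3}).
\]
This proves \eqref{eq:last}, and hence Lemma~\ref{lm:short}.

\end{document}
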